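\documentclass[aps,prd]{revtex4}
\begin{document}
\title{Corrections beyond next-to-leading order to $\pi\gamma^*\to\gamma$
in $k_T$ factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k_T$-dependent hard kernel for $\pi\gamma^*\to\gamma$ has been known
only at next-to-leading order (NLO) and small momentum fraction $x$. We
determine it for all $x$ through three loops at leading power, by matching
on shell to collinear amplitudes. With a suitable rapidity scale and
normalization of the pion wave function, the kernel is
$h(x)\,j(\alpha_s(\Delta))/\Delta$ plus its crossed term, where
$\Delta=xQ^2+k_T^2$ and $j$ is a power series with numerical coefficients.
Starting from the known end-point limits of the collinear amplitude and of
the evolution kernel, we prove by induction that exactly one series $j$
makes $h$ finite at $x=0,1$ to all orders. Every large logarithm then
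resides in the wave function or in the running coupling, and no threshold
factor is needed. The kernel is the same in all gauges. We give $h$ in
closed form at one loop and as convolutions of published functions at two
and three loops. We evaluate $j$ through two loops and reduce its
three-loop coefficient to two published quantities.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In $k_T$ factorization \cite{BS,LS} the transverse momenta of partons are
kept in the hard kernel of an exclusive process, and their distribution is
described by a wave function with Sudakov evolution. The formalism underlies
the perturbative QCD (PQCD) approach to form factors and $B$ meson decays
\cite{PQCD}. Its accuracy is limited by that of the hard kernels. Nandi and
Li \cite{NL} obtained the next-to-leading-order (NLO) kernel for
$\pi\gamma^*\to\gamma$ as the difference between quark diagrams and
effective diagrams with off-shell partons. Their method was extended to the
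pion electromagnetic form factor \cite{LSWZ}, and their result has been the
basis of later analyses of the transition form factor \cite{LM,LSW,SGLM}. To
our knowledge, no $k_T$-dependent kernel is available beyond NLO.

The result of \cite{NL} has three further limitations. It holds only at
small momentum fraction $x$. It retains the single logarithms $\ln x$ and
$\ln(xQ^2+k_T^2)$ after the double logarithms have been moved into the wave
function and a jet function \cite{UL}. This was improved by the joint
resummation of Li, Shen and Wang \cite{LSW}, who chose the rapidity
parameters to remove large logarithms from the NLO kernel. Finally, the
gauge invariance of the off-shell prescription has been disputed
\cite{FMW,LMc}. The on-shell matching of Ma and Wang \cite{MW} avoids that
question, but their kernel does not depend on $k_T$.

Collinear factorization has meanwhile reached two loops \cite{T2} and three
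loops \cite{T3}. Its kernel factorizes at $x\to0$ into a Sudakov coefficient
and a radiative jet function \cite{Sch}, which is also known at two
\cite{LN} and three \cite{LTW,JSWW} loops. In this paper we show that these
results determine a $k_T$-dependent kernel of the form
\begin{equation}
H(x,k_T)=h\big(x,a(Q^2)\big)\left[\frac{j\big(a(\Delta)\big)}{\Delta}
+\frac{j\big(a(\bar\Delta)\big)}{\bar\Delta}\right],\qquad
\Delta=xQ^2+k_T^2,\quad \bar\Delta=\bar xQ^2+k_T^2,\label{main}
\end{equation}
with $a=\alpha_s/(4\pi)$ and $\bar x=1-x$. Here $j=1+j_1a+\cdots$ has
numerical coefficients, and $h$ is symmetric under $x\leftrightarrow\bar x$
and bounded on $0\le x\le1$ at every order. Thus all end-point logarithms,
single as well as double, can be removed from the kernel to all orders while
the tree-level denominator is kept.

Several ideas are taken from earlier work. The wave function has the form
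introduced in \cite{BS,LS}, a Sudakov factor times a distribution amplitude,
although our exponent is different. Impact-parameter representations of the
one-loop amplitude were studied in \cite{MR}, and end-point logarithms were
resummed within collinear factorization in \cite{FMW07,Sch}. Moving finite
terms between the factors of a resummed formula is familiar from inclusive
transverse-momentum resummation \cite{CFG}. We compute no new multiloop
diagrams. The new results are Eq.~(\ref{main}), its all-order existence and
uniqueness, and its coefficients.

Section II contains the calculation through $O(\alpha_s^3)$. In Sec.~III we
prove the end-point finiteness and the gauge invariance of the kernel to all
orders. We conclude in Sec.~IV.

\section{$O(\alpha_s^3)$ $k_T$ FACTORIZATION}

Let the pion and the real photon carry $P_1=(P_1^+,0,{\bf 0}_T)$ and
$P_2=(0,P_2^-,{\bf 0}_T)$, with $Q^2=2P_1\cdot P_2$. Omitting charges and
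the decay constant, we write the form factor as
\begin{equation}
F(Q^2)=\int_0^1dx\int d^2k_T\,\Phi(x,k_T)H(x,k_T),\qquad
\Phi(x,k_T)=\int\frac{d^2b}{(2\pi)^2}e^{-i{\bf k}_T\cdot{\bf b}}\Phi(x,b).
\label{fac}
\end{equation}
We work at leading power in $1/Q$, and all statements refer to series in
$a$. A subscript $n$ denotes the coefficient of $a^n$. The coupling obeys
$da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\cdots$, and $\zeta_n$ are Riemann zeta
values. Numbers refer to $N_c=n_f=3$, for which $C_F=4/3$, $\beta_0=9$ and
$\beta_1=64$. We omit diagrams with a photon attached to a closed quark
loop, which do not contribute for three flavors.

To find $H$ we replace the pion by an on-shell collinear pair with momenta
$yP_1$ and $\bar yP_1$. As in \cite{NL}, $H_n$ is the difference between the
$n$-loop quark diagrams and the convolutions of effective diagrams with
kernels of lower order. The partons entering $H$ acquire transverse momentum
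from gluon exchange in $\Phi$. Since the zeroth-order wave function is
proportional to $\delta^2({\bf k}_T)$, the condition at $O(a^n)$ fixes only
$H_n(y,0)$. The difference $H_n(x,k_T)-H_n(x,0)$ is a choice of scheme,
compensated at higher orders. The off-shell prescription is one such choice,
and Eq.~(\ref{main}) is another.

\subsection{Quark Diagrams}

After their collinear divergences are absorbed into the $\overline{\rm MS}$
distribution amplitude $\phi$, the on-shell quark diagrams give \cite{ERBL}
\begin{equation}
Q^2F=\int_0^1dy\,T(y,Q,\mu)\phi(y,\mu),\qquad
\frac{d\phi(x,\mu)}{d\ln\mu^2}=\int_0^1dy\,V(x,y)\phi(y,\mu).\label{col}
\end{equation}
At $\mu=Q$ the first two coefficients are \cite{T1}
\begin{equation}
T_0=\frac{1}{y\bar y},\qquad
T_1=\frac{C_F}{y}\left(\ln^2y-\frac{y\ln y}{\bar y}-9\right)
+(y\leftrightarrow\bar y).\label{t1}
\end{equation}
The functions $T_2$ and $T_3$ are given in \cite{T2,T3}.

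Our first end-point input is the factorization derived in \cite{Sch} and
checked at three loops in \cite{T3},
\begin{equation}
yT(y,Q,\mu)=C_V(Q,\mu)\,J\big(L,a(\mu^2)\big)+O(y\ln^ky),\qquad
L=\ln\frac{yQ^2}{\mu^2}.\label{endT}
\end{equation}
The radiative jet function $J$ is a polynomial in $L$ at each order. The
space-like Sudakov coefficient obeys \cite{BNP}
\begin{equation}
\frac{d\ln C_V}{d\ln\mu^2}=g\ln\frac{Q^2}{\mu^2}+\gamma,\label{cv}
\end{equation}
where $2g$ is the cusp anomalous dimension. With $c\equiv C_V(Q,Q)$, the
coefficients are
\begin{eqnarray}
&&g_1=2C_F,\qquad \gamma_1=-3C_F,\qquad c_1=C_F(\zeta_2-8),\nonumber\\
&&g_2=\frac{152}{3}-16\zeta_2,\qquad g_3\simeq309.11,\qquad
\gamma_2=-\frac{578}{9}-\frac{44}{3}\zeta_2+\frac{184}{3}\zeta_3,\nonumber\\
&&c_2=-\frac{11269}{54}-\frac{82}{3}\zeta_2+\frac{260}{3}\zeta_3
+\frac{460}{9}\zeta_4 .\label{data}
\end{eqnarray}

Below, $J_n$ denotes the coefficients of $J(0,a)$. Equation~(\ref{t1}) gives
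$J_1=-C_F(1+\zeta_2)$. The nonlogarithmic part of $yT_2$ at $y\to0$ is
$(-3227-704\zeta_2+1464\zeta_3+244\zeta_4)/18$, from Appendix B of the first
paper in \cite{T3}. Subtracting $c_2+c_1J_1$ gives
\begin{equation}
J_2=\frac{410}{27}-\frac{218}{9}\zeta_2-\frac{16}{3}\zeta_3
-\frac{298}{9}\zeta_4.\label{J2}
\end{equation}

\subsection{Effective Diagrams}

We start from the $\overline{\rm MS}$ wave function $\Psi(x,b;\mu,\nu)$
defined by the nonlocal quark operator with staple-shaped Wilson lines. Its
light-cone singularities are removed by the soft subtraction of \cite{JL}.
The rapidity scale $\nu$ is the geometric mean of the Collins-Soper
parameters of the two partons, and it includes the phase that depends on the
direction of the staple. The evolution equations and the small-$b$ expansion
read
\begin{equation}
\frac{\partial\ln\Psi}{\partial\ln\mu^2}=-g\ln\frac{\nu}{\mu^2}-\gamma,\qquad
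\frac{\partial\ln\Psi}{\partial\ln\nu}=-D(b,\mu),\qquad
\Psi(x,b;\mu_b,\mu_b^2)=\int dy\,C(x,y)\phi(y,\mu_b),
\end{equation}
where $\mu_b=2e^{-\gamma_E}/b$ and $D(b,\mu_b)=O(a^2)$.

We choose $\mu^2=\nu=Q^2$. With $\ell=\ln(\mu_b^2/Q^2)$, the solution is
\begin{eqnarray}
\Psi(x,b;Q,Q^2)&=&U(\ell)\int dy\,K(x,y)\phi(y,\mu_b),\qquad
K=e^{\ell D(b,\mu_b)}C,\nonumber\\
U(\ell)&=&\exp\left[-\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}
\left(g\ln\frac{Q^2}{\mu^2}+\gamma\right)\right]
=\frac{C_V(Q,\mu_b)}{C_V(Q,Q)}.\label{U}
\end{eqnarray}
The kernel $K=\delta(x-y)+O(a)$ is perturbative and invertible order by
order. We remove it by the finite renormalization $\Phi=K^{-1}\Psi$, so that
at leading power
\begin{equation}
\Phi(x,b)=U(\ell)\,\phi(x,\mu_b).\label{wf}
\end{equation}
As in PQCD applications, the initial condition of the Sudakov evolution is
then the distribution amplitude itself. Corrections of $O(b^2\Lambda^2)$
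remain in $\Phi$. The NLO result for $\Psi$ will be given as well.

The effective diagrams are summarized by the matrix $E$ in
$\Phi(x,b)=\int dy\,E(x,y;\ell)\phi(y,Q)$. It satisfies
$dE/d\ell=(V+\gamma-g\ell)E$, with the coupling evaluated at $\mu_b$ and
$E(0)=1$. Products of kernels denote convolutions. We expand in $a(Q^2)$ and
set $\omega_n=V_n+\gamma_n-g_n\ell$. Then $E_0=1$ and
\begin{eqnarray}
E_n&=&\int_0^\ell d\ell'\sum_{m=1}^n\Omega_m(\ell')E_{n-m}(\ell'),
\qquad \Omega_1=\omega_1,\qquad
\Omega_2=\omega_2-\beta_0\ell\,\omega_1,\nonumber\\
\Omega_3&=&\omega_3-2\beta_0\ell\,\omega_2
+(\beta_0^2\ell^2-\beta_1\ell)\,\omega_1.\label{En}
\end{eqnarray}
Each $E_n$ is a polynomial in $\ell$. The one-loop evolution kernel is
\begin{equation}
V_1(x,y)=2C_F\left[\frac{x}{y}\left(1+\frac{1}{y-x}\right)\theta(y-x)
+(x\leftrightarrow\bar x,\ y\leftrightarrow\bar y)\right]_+ ,\label{V1}
\end{equation}
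and $V$ is known through three loops \cite{V3}.

Our second end-point input is that $V$ reduces to the Lange-Neubert kernel
\cite{LaN} when one parton is soft \cite{BJM}. This reduction has been
checked at three loops \cite{JSWW}. In Mellin form, for $y\to0$ and
$0\le{\rm Re}\,\eta<1$, it reads
\begin{equation}
\int_0^1dx\,(x^{\eta-1}+\bar x^{\eta-1})V(x,y)
=y^{\eta-1}\left[g\ln y-\gamma+f(\eta)\right]+O(\ln^ky).\label{endV}
\end{equation}
Consider symmetric functions $q(x)$, smooth for $0<x<1$, with
$xq(x)=p(\lambda)+O(x^\delta)$. Here $\lambda=\ln x$, $p$ is a polynomial,
$\delta>0$, and the estimate may be differentiated. We call $p$ the
end-point part of $q$. The term $p$ is generated by $\eta$ derivatives at
$\eta=0$, and the remainder is a Mellin superposition of powers with
${\rm Re}\,\eta>0$. Hence Eq.~(\ref{endV}) says that convolution with $V$
preserves this class of functions, and acts on end-point parts as
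\begin{equation}
p\ \to\ \left[g\lambda-\gamma+f(\partial_\lambda)\right]p.\label{act}
\end{equation}
The $\mu$ independence of Eq.~(\ref{col}), together with
Eqs.~(\ref{endT}) and (\ref{cv}), then implies
\begin{equation}
\frac{dJ}{d\ln\mu^2}=-\left[gL+f(\partial_L)\right]J.\label{rgJ}
\end{equation}

The function $f$ can therefore be read from the evolution of $J$, given in
Eqs.~(16), (45), (50) and (53) of \cite{LN}:
\begin{eqnarray}
f(\eta)&=&-g\left[\psi(1+\eta)+\psi(1-\eta)+2\gamma_E\right]
+a^2\left(-\frac{464}{9}+12\zeta_2+56\zeta_3\right)\nonumber\\
&&+2C_Fa^2\Bigg\{(3C_F-\beta_0)\psi'(1+\eta)
+2C_F\Bigg[\frac{\psi'(1+\eta)}{\eta}\nonumber\\
&&\qquad-\left(\frac{1}{\eta^2}+2\psi'(1+\eta)\right)
\big(\psi(1+\eta)+\gamma_E\big)\Bigg]\Bigg\}+O(a^3).
\end{eqnarray}
The three-loop term follows from \cite{LTW,JSWW}. Expanding about $\eta=0$
gives $f_1=2g_1(\zeta_3\eta^2+\zeta_5\eta^4+\cdots)$ and
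\begin{eqnarray}
f_2(0)&=&-\frac{464}{9}-\frac43\zeta_2+\frac{440}{9}\zeta_3,\qquad
f_2'(0)=4C_F\left[(\beta_0-3C_F)\zeta_3-3C_F\zeta_4\right],\nonumber\\
f_2''(0)&=&4g_2\zeta_3-12C_F\left[(\beta_0-3C_F)\zeta_4
+2C_F(\zeta_5-2\zeta_2\zeta_3)\right].\label{f2}
\end{eqnarray}
As a check, Eq.~(\ref{rgJ}) predicts that the coefficient of $\ln y$ in
$yT_2$ is $-\beta_0J_1+8C_F^2\zeta_3+f_2(0)=(-356+96\zeta_2+568\zeta_3)/9$.
This agrees with \cite{T3}.

\subsection{Jet Factor}

All transverse integrals follow from one formula. For $m^2=xQ^2$ we have
\begin{equation}
\int\frac{d^2k_T}{2\pi}e^{i{\bf k}_T\cdot{\bf b}}\Delta^{s-1}
=\left(\frac{2m}{b}\right)^s\frac{K_s(mb)}{\Gamma(1-s)},
\end{equation}
where $K_s$ is a Bessel function. Using
$\int_0^\infty dz\,z^{1-2u-s}K_s(z)=2^{-2u-s}\Gamma(1-u)\Gamma(1-u-s)$, we
find that a wave function $(\mu_b^2)^u$ convoluted with a kernel
$\Delta^{s-1}$ gives
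\begin{equation}
(xQ^2)^{u+s-1}R(u,s),\qquad
R(u,s)=e^{-2\gamma_Eu}\frac{\Gamma(1-u)\Gamma(1-u-s)}{\Gamma(1-s)}.\label{R}
\end{equation}
Logarithms are generated by derivatives at $u=s=0$. Note that $R(0,s)=1$.
The coefficients in $R(u,0)=\sum_kr_ku^k$ are
\begin{equation}
r_0=1,\quad r_1=0,\quad r_2=\zeta_2,\quad r_3=\frac23\zeta_3,\quad
r_4=\frac74\zeta_4,\quad r_5=\frac25\zeta_5+\frac23\zeta_2\zeta_3,\quad
r_6=\frac{31}{16}\zeta_6+\frac29\zeta_3^2 .
\end{equation}

Let $\hat T$ be the collinear kernel obtained by inserting
Eqs.~(\ref{main}) and (\ref{wf}) into Eq.~(\ref{fac}), with $h$ replaced by
the constant $c$. By Eq.~(\ref{U}), the wave function then enters as
$C_V(Q,\mu_b)\phi(x,\mu_b)$. According to Eqs.~(\ref{cv}) and (\ref{act}),
the evolution of the product $C_V\phi$ acts on end-point parts as
$gL+f(\partial_L)$. This operator contains $x$ and $Q$ only through $xQ^2$.
The same holds for Eq.~(\ref{R}). Consequently,
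\begin{equation}
y\hat T(y,Q,\mu)=C_V(Q,\mu)\,\hat J\big(L,a(\mu^2)\big)+O(y^\delta),
\label{hatT}
\end{equation}
where $\hat J$ is a polynomial in $L$ at each order and has no other
dependence on $Q$. This is the reason for the choice $\nu=Q^2$. We fix $j$
by requiring
\begin{equation}
\hat J(0,a)=J(0,a).\label{cond}
\end{equation}
It is shown in Sec.~III that this single condition removes every end-point
logarithm from $h$.

To evaluate $\hat J(0,a)$, set $\mu^2=yQ^2$ and $t=\ln(\mu_b^2/\mu^2)$, and
write $a_t=a(\mu^2e^t)$. Let $W(\eta,t)$ be the value at $L=0$ of the
end-point part $e^{\eta L}$ after convolution with the evolution of
$C_V\phi$ from $\mu$ to $\mu_b$. It obeys
$\partial_tW=[g(\partial_\eta-t)+f(\eta)]W$ with $W(\eta,0)=1$. The method of
characteristics, as used in \cite{LaN,LN}, gives
\begin{equation}
\ln W=\int_0^tdt'\left[-g(a_{t'})\,t'
+f\left(\eta+\int_{t'}^tdt''g(a_{t''}),\,a_{t'}\right)\right]
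=\sum_{n\ge1}a^nX_n .
\end{equation}
With $f_n=f_n(\eta)$, the first three terms are
\begin{eqnarray}
X_1&=&f_1t-\frac{g_1}{2}t^2,\qquad
X_2=f_2t+(g_1f_1'-g_2-\beta_0f_1)\frac{t^2}{2}+\beta_0g_1\frac{t^3}{3},
\nonumber\\
X_3&=&f_3t+(g_1f_2'+g_2f_1'-g_3-2\beta_0f_2-\beta_1f_1)\frac{t^2}{2}
\nonumber\\
&&+(g_1^2f_1''-3\beta_0g_1f_1'+2\beta_0^2f_1+4\beta_0g_2+2\beta_1g_1)
\frac{t^3}{6}-\beta_0^2g_1\frac{t^4}{4}.
\end{eqnarray}
Writing $W=\sum_nW^{[n]}(\eta)t^n$ and applying Eq.~(\ref{R}), we obtain
\begin{equation}
\hat J(0,a)=j(a_t)\big|_{t\to\partial_s}N(s)\Big|_{s=0},\qquad
N(s)=\sum_n\partial_u^n\left[R(u,s)W^{[n]}(u+s)\right]_{u=0}.\label{N}
\end{equation}

At $s=0$ this amounts to the substitution $t^n\eta^m\to n!\,r_{n-m}$, with
zero for $m>n$. We apply it to $X_1$, $X_2+X_1^2/2$ and
$X_3+X_1X_2+X_1^3/6$. With the $f_n$ and their derivatives now evaluated at
$\eta=0$, the results are
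\begin{eqnarray}
N_1&=&-g_1\zeta_2,\qquad
N_2=f_2'-g_2\zeta_2-\frac23\beta_0g_1\zeta_3+\frac{21}{4}g_1^2\zeta_4,
\nonumber\\
N_3&=&f_3'-g_3\zeta_2-\beta_0(f_2''+2\zeta_2f_2)
+2g_1(\zeta_3f_2-\zeta_2f_2')
+\frac23\zeta_3(4\beta_0g_2-\beta_1g_1)\nonumber\\
&&+\frac{21}{2}\zeta_4g_1(g_2-\beta_0^2)
+\beta_0g_1^2\left(\frac83\zeta_2\zeta_3-4\zeta_5\right)
+g_1^3\left(\frac{10}{3}\zeta_3^2-\frac{465}{16}\zeta_6\right).
\end{eqnarray}
Since $N_0(s)=1$, only one $s$ derivative is needed at this order. From
$\partial_u^2R|_{u=0}=2\zeta_2+2\zeta_3s+O(s^2)$ and
$f_1'(s)=4g_1\zeta_3s+O(s^3)$, it is $dN_1/ds|_{s=0}=3g_1\zeta_3$.

The solution of Eq.~(\ref{cond}) is therefore
\begin{eqnarray}
j_1&=&J_1-N_1=C_F(\zeta_2-1),\label{j1}\\
j_2&=&J_2-j_1N_1-N_2=J_2+C_F^2(12\zeta_3-2\zeta_2-4\zeta_4)
-\frac83\beta_0C_F\zeta_3+g_2\zeta_2\nonumber\\
&=&\frac{410}{27}+\frac{206}{9}\zeta_2-16\zeta_3-\frac{722}{9}\zeta_4,
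\label{j2}\\
j_3&=&J_3-j_2N_1-j_1N_2-N_3+3\beta_0g_1\zeta_3j_1
\simeq J_3-f_3'(0)+3496 .\label{j3}
\end{eqnarray}
Numerically, $j=1+0.068\,\alpha_s-0.337\,\alpha_s^2+\cdots$. The quantities
$J_3$ and $f_3'(0)$ are the three-loop constant of the radiative jet
function and a logarithmic moment of its evolution kernel. Both are fixed by
\cite{LTW,JSWW}, and we have not evaluated them here.

\subsection{Hard Kernel}

We now keep the full $x$ dependence and set $\mu=Q$. Let
$\tau=\ln(\Delta/Q^2)$. By Eq.~(\ref{R}), the transverse integration is the
linear substitution
\begin{equation}
\{\ell^m\tau^n\}=\partial_u^m\partial_s^n
\left[R(u,s)\left(x^{u+s-1}+\bar x^{u+s-1}\right)\right]_{u=s=0}.\label{br}
\end{equation}
In the coefficient of $1/x$, it replaces $\ell$ and $\tau$ by $\lambda$, and
\begin{equation}
\ell^2\to\lambda^2+2\zeta_2,\qquad
\ell^3\to\lambda^3+6\zeta_2\lambda+4\zeta_3,\qquad
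\ell^4\to\lambda^4+12\zeta_2\lambda^2+16\zeta_3\lambda+42\zeta_4.\label{sub}
\end{equation}
Equating Eqs.~(\ref{fac}) and (\ref{col}) gives
$T(y)=\int dx\,h(x)M(x,y)$ with $M=\{j(a(\Delta))E\}$. Here
$M_0=\delta(x-y)/(x\bar x)$ and
\begin{eqnarray}
M_1&=&\{j_1+E_1\},\qquad M_2=\{j_2+j_1(E_1-\beta_0\tau)+E_2\},\nonumber\\
M_3&=&\{j_3+j_2(E_1-2\beta_0\tau)
+j_1(E_2-\beta_0\tau E_1+\beta_0^2\tau^2-\beta_1\tau)+E_3\}.\label{M}
\end{eqnarray}
The unique solution is $h_0=1$ and
\begin{equation}
h_n(y)=y\bar y\left[T_n(y)-\sum_{m=0}^{n-1}\int_0^1dx\,h_m(x)M_{n-m}(x,y)
\right].\label{rec}
\end{equation}
Equations~(\ref{En}), (\ref{j1})--(\ref{j3}), (\ref{M}) and (\ref{rec})
express the two- and three-loop kernels, for all $x$ and $k_T$, in terms of
published functions.

At one loop $E_1=V_1\ell-C_F(\ell^2+3\ell)$, and only one convolution is
needed. Integrating Eq.~(\ref{V1}) separately over $x<y$ and $x>y$ gives
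\begin{equation}
\int_0^1dx\,\frac{\ln x}{x}V_1(x,y)=\frac{C_F}{y}w(y),\qquad
w(y)=2{\rm Li}_2(\bar y)-2\zeta_2+2\ln^2y+3\ln y+\frac{2y\ln y}{\bar y}.
\label{w}
\end{equation}
This satisfies $\int_0^1dy\,\bar y\,w(y)=0$, as it must because $V_1$
annihilates $y\bar y$. The terms $\ln^2y$ and $\ln y$ cancel in
Eq.~(\ref{rec}), leaving
\begin{equation}
h_1(x)=C_F\left[3\zeta_2-8-2x{\rm Li}_2(x)-2\bar x{\rm Li}_2(\bar x)
-3x\ln x-3\bar x\ln\bar x\right].\label{h1}
\end{equation}
This function is bounded, and $h_1(0)=h_1(1)=c_1$. For comparison, the NLO
coefficient of \cite{NL} after subtraction of the jet function is
$-C_F[\ln(\mu_{\rm f}^2/\Delta)+2\ln x+3-\pi^2/3]$ at small $x$, where
$\mu_{\rm f}$ is the factorization scale.

To use the $\overline{\rm MS}$ wave function $\Psi$ instead of $\Phi$, one
replaces $E$ by $KE$. At one loop the large-$k_T$ tail of $\Psi$ is governed
by $V_1$. In $4-2\epsilon$ dimensions its part
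$v=(x/y)\theta(y-x)+(\bar x/\bar y)\theta(x-y)$ carries a factor
$1-\epsilon$, which multiplies the pole of the Fourier transform. Together
with the standard local term this gives $K_1=C_F[2v-\zeta_2\delta(x-y)]$
(see \cite{Ber} for one-loop off-forward matching). Since
$\int dx\,v/x=-\ln y/\bar y$, we obtain
\begin{equation}
j_1^{\overline{\rm MS}}=C_F(2\zeta_2-1),\qquad
h_1^{\overline{\rm MS}}=h_1+2C_F(x\ln x+\bar x\ln\bar x).\label{msbar}
\end{equation}

To see the size of the two-loop correction, we evaluate
$\bar h=\int_0^1dx\,h$. This is the average of $h$ in the tree-level
convolution with $\phi_{\rm as}=6x\bar x$. Equation~(\ref{h1}) gives
$\bar h_1=C_F(\zeta_2-5)$. At two loops we project Eq.~(\ref{rec}) on
$\phi_{\rm as}$, using $V_1\phi_{\rm as}=0$ and the relation \cite{Mu}
\begin{equation}
V_2\phi_{\rm as}=-V_1(\phi_{\rm as}\,d),\qquad
d(x)=C_F\ln^2\frac{\bar x}{x}+\beta_0\ln(x\bar x)+{\rm const}.
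\end{equation}
Define $\langle X\rangle=2\int_0^1dx\,\bar xX$, with $\ell$ and $\tau$
replaced as in Eq.~(\ref{sub}). Then
\begin{equation}
\bar h_2=t_2-\langle h_1(j_1+U_1)\rangle
-\langle j_2+j_1(U_1-\beta_0\tau)+U_2\rangle+C_F\langle w\,d\rangle .
\label{hbar}
\end{equation}
Here $U_n$ is $E_n$ at $V=0$. The two-loop coefficient of the collinear
result for $\phi_{\rm as}$ is
$t_2=-(60+1645\pi^2+18\pi^4+3900\zeta_3)/135$ \cite{T3}. The required
integrals are
\begin{equation}
\langle\lambda^n\rangle=(-1)^nn!\,(2-2^{-n}),\qquad
\langle h_1(\lambda^2+3\lambda)\rangle\simeq2.001,\qquad
\langle w\,d\rangle=C_F(27\zeta_4+16\zeta_3+4\zeta_2)-\frac{15}{2}\beta_0 .
\end{equation}
The four terms in Eq.~(\ref{hbar}) are $-168.42$, $-13.11$, $+94.21$ and
$+7.84$. Hence
\begin{equation}
\bar h=1-0.356\,\alpha_s-0.503\,\alpha_s^2+\cdots,\label{num}
\end{equation}
whereas the corresponding collinear series is
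$1-0.531\,\alpha_s-1.067\,\alpha_s^2$. For $\alpha_s=0.25$ the two-loop
term is $-3.1\%$ instead of $-6.7\%$. The difference resides in the evolved
wave function and in $j$.

\section{END-POINT FINITENESS AND GAUGE INVARIANCE}

In this section we prove, from Eqs.~(\ref{col}), (\ref{endT}) and
(\ref{endV}), that there is exactly one series $j$ for which $h$ is bounded
at every order, and that
\begin{equation}
h(x,a)=c(a)+O(x^\delta)\qquad(x\to0).\label{claim}
\end{equation}
We first note that Eq.~(\ref{rec}) is well defined for any $j$. The
functions $T_n$ and those in Eq.~(\ref{br}) belong to the class introduced
above Eq.~(\ref{act}). Each $M_n$ multiplies by such a function and then
applies finitely many kernels $V_m$. By induction all the integrals
converge, and $h_n/(x\bar x)$ belongs to the same class. In particular,
$h_n$ is symmetric.

Equation~(\ref{N}) has the triangular form
$\hat J_n=j_n+({\rm terms\ containing\ only\ }j_m,\ m<n)$. Therefore
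Eq.~(\ref{cond}) has exactly one solution $j$, and its coefficients are pure
numbers.

Next we extend Eq.~(\ref{cond}) to all $L$. The convolution of $\hat T$ with
$\phi$ is independent of $\mu$ by construction. Equations~(\ref{act}) and
(\ref{hatT}) then show that $\hat J$ satisfies Eq.~(\ref{rgJ}), as $J$ does.
Their difference $Z=J-\hat J$ obeys
\begin{equation}
\partial_LZ=\left[\frac{da}{d\ln\mu^2}\,\partial_a+gL+f(\partial_L)\right]Z,
\qquad Z(0,a)=0.
\end{equation}
The operator in brackets raises the order in $a$. If $Z_m(L)=0$ for all
$m<n$, then $\partial_LZ_n=0$, and the boundary condition gives $Z_n(L)=0$.
Hence $\hat J=J$ to all orders, and $Y=T-\hat T$ has vanishing end-point
part.

Now write $h=c+\tilde h$. Since $\hat T=c\int dx\,M$, the matching condition
becomes $Y=\int dx\,\tilde hM$, or
\begin{equation}
\frac{\tilde h_n(y)}{y\bar y}=Y_n(y)
-\sum_{m=0}^{n-1}\int_0^1dx\,\tilde h_m(x)M_{n-m}(x,y),\qquad\tilde h_0=0 .
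\end{equation}
Assume that $\tilde h_m=O(x^\delta)$ for $m<n$. The product of $\tilde h_m$
with any function in Eq.~(\ref{br}) has vanishing end-point part, after an
arbitrarily small decrease of $\delta$. By Eq.~(\ref{act}), subsequent
convolutions with $V$ preserve this property. The right-hand side therefore
has vanishing end-point part, and $\tilde h_n=O(y^\delta)$. This proves
Eq.~(\ref{claim}) by induction, and the point $x=1$ follows by symmetry.

For uniqueness, suppose that some series $j'$ gives a bounded $h'$. The
end-point part of $h'/(x\bar x)$ is then a constant $c'(a(Q^2))$. As above,
$h'-c'$ does not contribute to the end-point part of $T$, so that
\begin{equation}
\frac{c'(a(Q^2))}{c(a(Q^2))}=\frac{J(L,a(\mu^2))}{\hat J'(L,a(\mu^2))},
\end{equation}
where $\hat J'$ is built from $j'$. The right-hand side does not change when
$Q$ is varied at fixed $yQ^2$ and $\mu$. Because $\beta_0\ne0$, the
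left-hand side can be independent of $Q$ only if it equals its zeroth-order
value, which is 1. Thus $\hat J'=J$ and $j'=j$.

We turn to gauge invariance. The kernel $T$ is the coefficient of a
gauge-invariant operator in a product of electromagnetic currents, and is
extracted from on-shell amplitudes. The quantities $V$, $g$, $\gamma$ and
$K$ describe the renormalization and matching of gauge-invariant operators.
They are the same in every gauge, covariant or not, and so are $J$, $f$ and
$E$. Assume that $j_m$ and $h_m$ are gauge invariant for $m<n$.
Equations~(\ref{cond}) and (\ref{N}) express $j_n$ through gauge-invariant
quantities, and Eq.~(\ref{rec}) then does the same for $h_n$. By induction,
$H(x,k_T)$ is gauge invariant to all orders at every $k_T$. No off-shell
Green function enters the argument, so the objection of \cite{FMW} does not
arise.

The gauge-invariance argument applies equally to $\Psi$. The finiteness
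proof carries over to $\Psi$ if the action of $K$ on end-point parts
involves $x$ and $Q$ only through $xQ^2/\mu_b^2$. This holds at one loop, as
Eq.~(\ref{msbar}) shows. It is the off-forward analogue of the large-$x$
structure described in \cite{RPSV}, but we have not proven it beyond one
loop. None of the results for $\Phi$ depends on it.

\section{CONCLUSION}

We have extended the $k_T$ factorization of $\pi\gamma^*\to\gamma$ from one
loop at small $x$ to three loops at all $x$. With the wave function of
Eq.~(\ref{wf}), the hard kernel takes the form of Eq.~(\ref{main}) to all
orders and is gauge invariant. Its factor $h$ is bounded and tends to the
Sudakov coefficient $C_V(Q,Q)$ at the end points. The logarithms of $x$ and
$k_T$ are all contained in the wave function and in the coupling at the
virtuality of the internal quark. An additional threshold factor of the type
introduced in \cite{UL} would count them twice, and should not be combined
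with this wave function.

The result has definite limits. It holds at leading power, where it
reproduces collinear factorization order by order, as any correct
$k_T$-dependent kernel must. Corrections of relative order
$\Lambda^2/(xQ^2)$, including the treatment of the Landau pole, remain model
dependent. The functions $h_2$ and $h_3$ are given as explicit convolutions
and have not been reduced to polylogarithms. Beyond NLO our formulas refer
to the normalization in Eq.~(\ref{wf}). Converting them to the
$\overline{\rm MS}$ wave function requires its two-loop matching kernel,
which we have not found in the literature. Only the matrix $E$ would change
in that calculation, while Eq.~(\ref{rec}) would remain the same.

\end{document}
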